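\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Ftwo}{\mathbb F_2}
\newcommand{\dettwo}{\det\nolimits_2}
\title{Real Principal-Minor Detectors: A Short Proof by Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Given a symmetric matrix \(A\) over \(\Ftwo\) with diagonal \(t\), call a
real matrix a detector of \(A\) if it has the same principal minors as
\(A\), read as the integers \(0\) and \(1\). Deng and Zhang showed that
\(A\) has a detector exactly when it has a detector \(K+tt^T\) with
\(K\) a skew-symmetric \(\{0,\pm1\}\)-matrix, and exactly when its
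bordered lift has a principally unimodular skew-symmetric signing.
This settled a conjecture of Whistler on ribbon bouquets. We give a
short, self-contained proof of their theorem and of their normal form
for detectors on connected support. The argument is a single induction
that deletes leaves of a spanning tree and pivots on diagonal entries.
Its base is one determinant of order three. It needs neither the
classification of principal-minor equivalence by cut-transposes nor a
separate analysis of the zero-diagonal case.
\end{abstract}

\section{Introduction}\label{sec:introduction}

The quasi-trees of a ribbon graph, its spanning subgraphs with a
connected boundary, play the role that spanning trees play in the plane.
Merino, Moffatt, and Noble \cite{MMN} counted them by a determinant in
the orientable case, and Ding and Kim \cite{DK} did so for the larger
class of pseudo-orientable ribbon graphs. Behind these formulas is a real
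matrix whose principal minors are \(1\) on quasi-trees and \(0\) elsewhere.

For a ribbon graph with one vertex, a bouquet, the principal minors of a
symmetric binary matrix always have this property. The question is
whether a real matrix can reproduce them. Whistler gave a sufficient
condition and conjectured its necessity
\cite[Observation~6.1 and Conjecture~6.2]{Whistler}. Deng and Zhang
\cite{DZ} proved the conjecture, in a form valid for all symmetric binary
matrices. The purpose of this paper is to give a simpler proof of their
result.

Throughout, \(E\) is a finite set, \(A\in\Ftwo^{E\times E}\) is symmetric,
and \(t\) is the column vector formed by the diagonal of \(A\).
The principal submatrix of \(M\) on \(X\subseteq E\) is \(M[X]\), and the
empty matrix has determinant \(1\). Determinants over \(\Ftwo\) are
denoted by \(\dettwo\). An element of \(\Ftwo\) that occurs in a real
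formula stands for the integer \(0\) or \(1\).
The support graph of \(A\) is the simple graph on \(E\) in which distinct
\(i,j\) are adjacent when \(A_{ij}=1\). We call a vertex \(i\)
\emph{marked} if \(t_i=1\), and write \(T\) for the set of marked vertices.

\begin{definition}\label{def:detector}
A matrix \(M\in\mathbb R^{E\times E}\) \emph{detects} \(A\), or is a
\emph{detector} of \(A\), if \(\det M[X]=\dettwo A[X]\) for all
\(X\subseteq E\). It is a \emph{special} detector if, in addition,
\(M-tt^T\) is skew-symmetric and has all its entries in \(\{0,\pm1\}\).
\end{definition}

\begin{definition}\label{def:lift}
Fix an index \(p\notin E\). The \emph{bordered lift} of \(A\) is the
binary matrix
\[
 A^\sharp=\begin{pmatrix}A+tt^T&t\\t^T&0\end{pmatrix}
\]
on \(E\cup\{p\}\). A real matrix is \emph{principally unimodular} (PU) if
each of its principal minors is \(0\) or \(\pm1\). A
\emph{PU-orientation} of \(A^\sharp\) is a PU skew-symmetric
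\(\{0,\pm1\}\)-matrix congruent to \(A^\sharp\) modulo \(2\).
\end{definition}

\begin{theorem}[{\cite[Theorem~1]{DZ}}]\label{thm:main}
For every symmetric binary matrix \(A\), these statements are equivalent:
\begin{enumerate}
\item \(A\) has a detector;
\item \(A\) has a special detector;
\item \(A^\sharp\) has a PU-orientation.
\end{enumerate}
\end{theorem}

The difficulty lies in \(1\Rightarrow2\), which we deduce from the
following normal form. Here \(M\) is \emph{diagonally similar} to each
matrix \(D^{-1}MD\) with \(D\) real, diagonal, and invertible.

\begin{theorem}[{\cite[Corollary~12]{DZ}}]\label{thm:normal}
If \(E\ne\varnothing\) and the support graph of \(A\) is connected, then
each detector of \(A\) is diagonally similar to a special detector.
\end{theorem}

Deng and Zhang derive Theorem~\ref{thm:normal} from
Theorem~\ref{thm:main}. Their induction yields only the existence of a
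special detector. To transfer its form to a given detector, they invoke
the theorem of Chatterjee, Ghosh, Gurjar, and Raj \cite{CGGR} on
principal-minor equivalence and analyse cut-transposes. They also treat
\(t=0\) separately by expanding determinants along induced paths and
cycles, control products of entries around all cycles, and classify the
graphs with three non-cut vertices.

Three observations remove all of these steps. First, we apply induction
to Theorem~\ref{thm:normal} itself, so there is nothing to transfer.
Second, if \(t=0\), adding \(1\) to one diagonal entry of a detector
produces another detector, so we may assume that some vertex is marked.
Third, once a detector is scaled on a spanning tree, the submatrices
obtained by deleting a leaf need no further scaling. Three leaves then
force the symmetric part to have rank one, unless they are exactly the
marked vertices. The proof uses only elementary linear algebra and
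spanning trees.

Several ideas are taken from earlier work. From \cite{DZ} we keep the
use of singleton pivots on a minimal counterexample, the role of an
exceptional triple of marked vertices and of a pivot at one of them, and
the block triangular construction for disconnected support. The passage
between statements 2 and 3 follows \cite{DK,Whistler,DZ}.
The determinant identity in Lemma~\ref{lem:mark} is the one used for
bouquets with a single twisted loop in \cite{DJY} and
\cite[Theorem~D]{Whistler}. Scaling along a spanning tree is classical,
and combining pivots with a spanning tree that has three leaves is in the
spirit of Gerards's proof \cite{Gerards} of Tutte's theorem on totally
unimodular matrices.

Section~\ref{sec:preliminaries} collects the operations on detectors.
Theorems~\ref{thm:normal} and~\ref{thm:main} are proved in
Sections~\ref{sec:normal} and~\ref{sec:main}, respectively.
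Section~\ref{sec:applications} recovers the statements on regularity
and bouquets.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Small minors and diagonal scaling}

Let \(M\) detect \(A\). Then \(M[X]\) detects \(A[X]\) for each
\(X\subseteq E\), and every matrix diagonally similar to \(M\) detects
\(A\). For \(i\ne j\), the minor \(\dettwo A[\{i,j\}]\) is \(t_it_j\) if
\(A_{ij}=0\) and \(1-t_it_j\) if \(A_{ij}=1\). Hence
\begin{equation}\label{eq:pairs}
 M_{ii}=t_i,\qquad M_{ij}M_{ji}=A_{ij}(2t_it_j-1)\quad(i\ne j).
\end{equation}
In particular, \(M_{ij}M_{ji}=\pm1\) on every edge of the support graph.

\begin{definition}
A real square matrix \(M\) is \emph{normalized} if \(M+M^T=2uu^T\) for
some real vector \(u\), that is, if the quadratic form \(x^TMx\) is the
square of a linear form. It is \emph{normalizable} if it is diagonally
similar to a normalized matrix.
\end{definition}

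Let \(M\) be a normalized detector, and write \(M=K+uu^T\) with \(K\)
skew-symmetric. The minors of orders one and two give
\begin{equation}\label{eq:entries}
 u_i^2=t_i,\qquad
 K_{ij}^2=\det M[\{i,j\}]=\dettwo A[\{i,j\}]\quad(i\ne j).
\end{equation}
Thus \(u\) and \(K\) have entries in \(\{0,\pm1\}\), and \(M\) is an
integer matrix. Conjugation by a suitable diagonal matrix of signs
replaces \(u\) by \(t\) and makes \(M\) special. To prove
Theorem~\ref{thm:normal}, it therefore suffices to show that detectors on
connected support are normalizable.

\begin{lemma}\label{lem:tree}
Let \(M\) detect \(A\), and let \(H\) be a spanning tree of the support
graph.
\begin{enumerate}
\item[(a)] For any choice of root, a diagonal similarity makes
 \(M_{ij}=1\) and \(M_{ji}=2t_it_j-1\) whenever \(i\) is the parent of
 \(j\) in \(H\).
\item[(b)] If \(M\) is normalizable and its entries on the edges of
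 \(H\) are \(\pm1\), then \(M\) is normalized.
\end{enumerate}
\end{lemma}

\begin{proof}
For \(D=\operatorname{diag}(d_i)\), the \((i,j)\) entry of \(D^{-1}MD\)
is \(M_{ij}d_j/d_i\). For (a), put \(d_j=d_i/M_{ij}\) recursively,
starting from \(1\) at the root, and use \eqref{eq:pairs}.

For (b), let \(D^{-1}MD\) be normalized. It is then an integer matrix, so
by \eqref{eq:pairs} its entries on edges are \(\pm1\). Hence
\(d_j/d_i=\pm1\) along \(H\), and after dividing \(D\) by a scalar we may
assume that every \(d_i\) is \(\pm1\). Now \(D^{-1}=D\), and
\(D(M+M^T)D=2uu^T\) gives \(M+M^T=2(Du)(Du)^T\).
\end{proof}

\subsection{Singleton pivots}

Let \(N\) be a square matrix over a field with \(N_{rr}=1\). Listing
\(r\) first, define the pivot \(N*r\) by
\[
 N=\begin{pmatrix}1&f^T\\g&P\end{pmatrix},\qquad
 N*r=\begin{pmatrix}1&-f^T\\g&P-gf^T\end{pmatrix}.
\]
This operation is an involution and commutes with diagonal similarity.
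Taking the Schur complement of the entry \((r,r)\) gives
\(\det N[Y\cup\{r\}]=\det (N*r)[Y]\) for \(r\notin Y\), and the same holds
with \(N\) and \(N*r\) interchanged. Thus
\begin{equation}\label{eq:pivot}
 \det(N*r)[X]=\det N[X\triangle\{r\}]\qquad\text{for all }X,
\end{equation}
where \(\triangle\) denotes symmetric difference.

If \(r\) is marked, then \(A*r\) is again symmetric. The pivot switches
the mark of each neighbour of \(r\) and the adjacency of each pair of
neighbours of \(r\), and it changes nothing else. In particular, \(r\)
stays marked and keeps its neighbours, so a connected support graph stays
connected.

\begin{lemma}\label{lem:pivot}
If \(M\) detects \(A\) and \(r\) is marked, then \(M*r\) detects
\(A*r\). Moreover, \(M*r\) is normalizable if and only if \(M\) is.
\end{lemma}

\begin{proof}
The first assertion is \eqref{eq:pivot}, applied over \(\mathbb R\) and
over \(\Ftwo\). For the second, write \(M\) in the block form above.
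For \(x=\binom{\xi}{z}\), put \(\eta=\xi+f^Tz\) and
\(x'=\binom{\eta}{z}\). Then
\[
 x'^T(M*r)x'=\eta\xi+z^T(g\xi+Pz)=x^TMx.
\]
The two quadratic forms differ by an invertible linear substitution, so
\(M*r\) is normalized exactly when \(M\) is. Since pivoting commutes
with diagonal similarity, the assertion follows.
\end{proof}

\subsection{Marking a vertex}

\begin{lemma}\label{lem:mark}
Suppose that \(t=0\) and that \(M\) detects \(A\). Let \(e\) be the unit
vector at some \(r\in E\). Then \(M+ee^T\) detects \(A+ee^T\), and if
\(M+ee^T\) is normalizable, so is \(M\).
\end{lemma}

\begin{proof}
Minors avoiding \(r\) do not change. For \(r\in X\),
\[
 \det(M+ee^T)[X]=\det M[X]+\det M[X\setminus\{r\}],
\]
and the same identity holds for \(A\) over \(\Ftwo\). The minors of odd
order of \(A\) vanish, because \(A\) is the reduction of an integer
skew-symmetric matrix. So one of the two summands is zero, and the real
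and binary sums agree.

If \(D^{-1}(M+ee^T)D=D^{-1}MD+ee^T\) has symmetric part \(uu^T\), its
diagonal shows that \(u=\pm e\). Hence \(D^{-1}MD\) is skew-symmetric,
and therefore normalized.
\end{proof}

\section{Normal forms on connected support}\label{sec:normal}

\subsection{Spanning trees with three leaves}

\begin{lemma}\label{lem:leaves}
Let \(M\) detect \(A\), and let \(a,b,c\) be distinct leaves of a
spanning tree \(H\) of the support graph. Suppose that
\(T\ne\varnothing\) and \(T\ne\{a,b,c\}\). If
\(M[E\setminus\{\ell\}]\) is normalizable for each \(\ell\in\{a,b,c\}\),
then \(M\) is normalizable.
\end{lemma}

\begin{proof}
Scale \(M\) along \(H\) as in Lemma~\ref{lem:tree}(a), and put
\(S=(M+M^T)/2\). For \(\ell\in\{a,b,c\}\),
Lemma~\ref{lem:tree}(b), applied to the tree \(H-\ell\), shows that
\(S[E\setminus\{\ell\}]\) has the form \(uu^T\). A set of at most three
indices other than \(\{a,b,c\}\) misses one of these leaves. Hence
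\begin{equation}\label{eq:rankone}
 S_{ij}S_{kk}=S_{ik}S_{jk}\qquad\text{whenever }\{i,j,k\}\ne\{a,b,c\}.
\end{equation}
The case \(i=j\) reads \(S_{ik}^2=t_it_k\), so the rows and columns of
\(S\) at unmarked vertices are zero.

Choose \(k\in T\), outside \(\{a,b,c\}\) if possible. We claim that
\(S_{ij}=S_{ik}S_{jk}\) for all \(i,j\). Since \(S_{kk}=1\), this is
\eqref{eq:rankone} unless \(\{i,j,k\}=\{a,b,c\}\). In that case the choice
of \(k\) shows that \(T\) is a proper subset of \(\{a,b,c\}\). Then \(i\)
or \(j\) is unmarked, and both sides are zero. Thus \(S=uu^T\), where
\(u\) is column \(k\) of \(S\).
\end{proof}

\subsection{Proof of the normal form}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Suppose that some detector on connected support is not normalizable, and
let \(n\) be the least order of such a detector. By Lemma~\ref{lem:mark},
there is a counterexample \((A,M)\) of order \(n\) with
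\(T\ne\varnothing\). Call every such pair \emph{minimal}.
By Lemma~\ref{lem:pivot}, pivoting at a marked vertex takes a minimal pair
to a minimal pair. Deleting a leaf of a spanning tree leaves a connected
graph of smaller order, so Lemma~\ref{lem:leaves} gives the following
property of every minimal pair:
\begin{equation}\label{eq:star}
 \text{if \(a,b,c\) are distinct leaves of a spanning tree, then }
 T=\{a,b,c\}.
\end{equation}

\emph{A marked vertex with two neighbours.}
If \(n\le2\), scaling from a marked root by Lemma~\ref{lem:tree}(a) gives
\(M+M^T=2tt^T\). So \(n\ge3\). Let \(r\) be marked. If \(r\) has only one
neighbour, that neighbour has degree at least two. It is marked in \(A\)
or in \(A*r\), and these matrices have the same support graph. We may
therefore assume that some marked vertex \(r\) has two neighbours
\(a,b\). By pivoting at \(r\) if necessary, we can make \(a\) and \(b\)
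adjacent or nonadjacent, as we wish.

\emph{Order three.}
Let \(n=3\), and take \(a,b\) nonadjacent. Scaling from the root \(r\)
and using \eqref{eq:pairs}, we have, in the order \(r,a,b\),
\[
 M=\begin{pmatrix}1&1&1\\2t_a-1&t_a&\lambda\\2t_b-1&\mu&t_b\end{pmatrix},
 \qquad \lambda\mu=0.
\]
Here
\[
 \det M=t_a+t_b-3t_at_b+(2t_b-1)\lambda+(2t_a-1)\mu,
 \qquad \dettwo A=t_a+t_b-t_at_b,
\]
so \((2t_b-1)\lambda+(2t_a-1)\mu=2t_at_b\). If \(t_at_b=1\), then
\(\lambda+\mu=2\). Otherwise \(\lambda=\pm\mu\), and \(\lambda\mu=0\)
forces \(\lambda=\mu=0\). In both cases \(M+M^T=2tt^T\), a contradiction.

\emph{Order at least four.}
Now take \(a,b\) adjacent. As the graph is connected and \(n\ge4\), some
vertex \(v\) of the triangle \(rab\) has degree at least three.

A breadth-first search tree rooted at any vertex of degree at least three
has at least three leaves, and its root is not among them. This and
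\eqref{eq:star} have two consequences. First, marked vertices have degree
at most two. Second, a breadth-first search tree \(H\) rooted at \(v\)
has exactly three leaves. So \(H\) consists of three shortest paths
issuing from \(v\), and \(T\) is the set of their far ends.

We claim that for some \(c\in T\), no edge of \(H\) joins two neighbours
of \(c\). If one of the three paths has length at least two, let its last
three vertices be \(c'',c',c\). Since \(c\) has at most two neighbours, an
edge of \(H\) joining two of them contains \(c'\), and so must be
\(c'c''\). But \(c''\) is not adjacent to \(c\), because the path is
shortest. If all three paths have length one, then each marked vertex is
adjacent to \(v\), and hence to at most one other marked vertex. As
\(|T|=3\) is odd, some \(c\in T\) has \(v\) as its only neighbour. This
proves the claim.

Pivot at \(c\). By the claim, \(H\) is still a spanning tree. The parent
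of \(c\) in \(H\) is not a leaf, so it was unmarked, and it is now marked.
The new minimal pair violates \eqref{eq:star}.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\subsection{The border identity}

For \(X\subseteq E\), let \(\alpha(X)\) be whichever of \(X\) and
\(X\cup\{p\}\) has even size. Then \(\alpha\) is a bijection onto the even
subsets of \(E\cup\{p\}\). Recall that the determinant of a real
skew-symmetric matrix is nonnegative, and is zero when the order is odd.
Let \(K\) be real skew-symmetric, let \(u\in\mathbb R^E\), and put
\(L=\left(\begin{smallmatrix}K&u\\-u^T&0\end{smallmatrix}\right)\).
Writing \(u[X]\) for the restriction of \(u\) to \(X\), a Schur complement
and linearity in the last column give
\begin{equation}\label{eq:border}
\begin{aligned}
 \det(K+uu^T)[X]
 &=\det\begin{pmatrix}K[X]&u[X]\\-u[X]^T&1\end{pmatrix}\\
 &=\det L[X]+\det L[X\cup\{p\}]=\det L[\alpha(X)].
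\end{aligned}
\end{equation}
Consequently, \(L\) is PU exactly when every principal minor of
\(K+uu^T\) is \(0\) or \(1\).

\subsection{The three conditions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case \(E=\varnothing\) and the implication \(2\Rightarrow1\) are
immediate.

\(1\Rightarrow2\). Let \(E_1,\ldots,E_s\) be the vertex sets of the
components of the support graph. A detector of \(A\) restricts to a
detector of each \(A[E_k]\), so Theorem~\ref{thm:normal} provides special
detectors \(R_k\) of these matrices. Let \(R\) be block upper triangular,
with diagonal blocks \(R_k\) and with \((k,l)\) block
\(2\,t[E_k]\,t[E_l]^T\) for \(k<l\). Then \(R+R^T=2tt^T\), and
\[
 \det R[X]=\prod_k\det R_k[X\cap E_k]
 =\prod_k\dettwo A[X\cap E_k]=\dettwo A[X].
\]
By \eqref{eq:entries}, the detector \(R\) is special.

\(2\Rightarrow3\). Let \(K+tt^T\) be a special detector. The matrix
\(L=\left(\begin{smallmatrix}K&t\\-t^T&0\end{smallmatrix}\right)\) is PU
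by \eqref{eq:border}. For \(i\ne j\), \eqref{eq:entries} gives
\(K_{ij}\equiv K_{ij}^2\equiv A_{ij}+t_it_j\pmod2\). Since \(L\) and
\(A^\sharp\) both have zero diagonal, \(L\equiv A^\sharp\pmod2\).

\(3\Rightarrow2\). After conjugation by a diagonal matrix of signs, a
PU-orientation of \(A^\sharp\) takes the form
\(\left(\begin{smallmatrix}K&t\\-t^T&0\end{smallmatrix}\right)\).
By \eqref{eq:border}, the principal minors of \(K+tt^T\) are \(0\) or
\(1\). They are congruent to those of \(A\), because
\(K+tt^T\equiv A\pmod2\). Hence \(K+tt^T\) is a special detector.
\end{proof}

\section{Applications to parity lifts and ribbon bouquets}
\label{sec:applications}

We close by recovering two consequences recorded in
\cite[Corollaries~11 and~16]{DZ}. The \emph{parity lift} of the
delta-matroid of \(A\) is the family
\(\mathcal F=\{\alpha(X):\dettwo A[X]=1\}\). It is \emph{regular} if
\(\mathcal F=\{Y\triangle F:\det L[Y]\ne0\}\) for some real PU
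skew-symmetric matrix \(L\) on \(E\cup\{p\}\) and some
\(F\subseteq E\cup\{p\}\).

\begin{corollary}\label{cor:regular}
The conditions of Theorem~\ref{thm:main} hold if and only if
\(\mathcal F\) is regular.
\end{corollary}

\begin{proof}
Given a special detector, \eqref{eq:border} exhibits \(\mathcal F\) as
regular with \(F=\varnothing\). Conversely, let \(L\) and \(F\) represent
\(\mathcal F\). Since \(\varnothing\in\mathcal F\), we have
\(\det L[F]=1\). Let \(L'\) be the principal pivot transform of \(L\) at
\(F\), which arises by exchanging \(x_i\) and \(y_i\) for \(i\in F\) in
the relation \(y=Lx\). The exchange preserves \(x^Ty=0\), so \(L'\) is
skew-symmetric. Tucker's identity (see \cite{CG}) states that
\(\det L'[Y]=\det L[Y\triangle F]/\det L[F]\) for all \(Y\). Thus the
principal minors of \(L'\) are \(1\) on \(\mathcal F\) and \(0\)
elsewhere. Writing
\(L'=\left(\begin{smallmatrix}K&u\\-u^T&0\end{smallmatrix}\right)\), we
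see from \eqref{eq:border} that \(K+uu^T\) detects \(A\).
\end{proof}

Finally, let \(A\) be the framed intersection matrix of a bouquet with
edge set \(E\). Its diagonal records the twisted loops, and its other
entries record the interlaced pairs. A set \(X\subseteq E\) forms a
quasi-tree exactly when \(\dettwo A[X]=1\) \cite[Proposition~2.21]{DK}.
Theorem~\ref{thm:main} therefore gives Whistler's conjecture: some real
matrix has principal minors \(1\) on the quasi-trees and \(0\) on all
other edge sets if and only if \(A^\sharp\) has a PU-orientation.

\end{document}
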